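# Theory for the Fermi Surface Volume and the Residual Scattering Rate in the Fluctuation Exchange Approximation at Zero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the conserving fluctuation exchange approximation violates the Luttinger theorem in the limit $T\to0$. For the weakly coupled Hubbard model on a rectangular lattice at small hole doping $x$, we construct solutions of the full momentum and frequency dependent equations. Their Fermi surface volume corresponds to the doping $2\sqrt{\rho\Delta x}\gg x$, where $\rho$ is the density of states and $\Delta$ the magnetic energy scale. The scattering rate stays finite between the Fermi surface and its shadow and is found in closed form. The Luttinger–Ward integral does not vanish and accounts for half of the doped holes.

---

How the Fermi surface (FS) of a nearly antiferromagnetic metal changes near half filling is a central question in the theory of the cuprates. The main constraint is the Luttinger theorem (LT) [1], which equates the FS volume $n_{\rm Lutt}$ with the density $n$ at $T=0$. It is modified by poles of the self energy in spin density wave states [2] and Mott insulators [3], and by an anomaly in a local theory of random magnets [4]. Monte Carlo data show deviations at high temperature [5]. Recent work has examined prescribed self energies with poles [6]. It has also identified the violation as a zero frequency boundary term, assuming ${\rm Tr}\,{\rm Re}G\,{\rm Im}\Sigma=0$ at the Fermi level [7]. In contrast, conserving approximations [8] for a clean paramagnetic metal are generally taken to obey the LT [9,10].

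This view was questioned by Schmalian, Langer, Grabowski and Bennemann [11]. In the fluctuation exchange approximation (FLEX) [12] they found numerically $n-n_{\rm Lutt}\approx10^{-2}$ at 63 K, and they related this difference to the scattering rate $\Gamma_k$ on the shadow of the FS. Their conclusion for $T=0$ rests on the assumption that $\Gamma_k$ stays finite. To our knowledge this has remained undecided.

The purpose of this paper is to decide it at weak coupling. We construct solutions of the FLEX equations with bounds that hold down to $T=0$, and we determine the violation asymptotically. It is much larger than the doping itself. We also show that the generalized sum rule of Ref. [11] lacks a term.

We use an $L\times L$ lattice with $N=L^2$ sites and the dispersion $\varepsilon_k=-2(\cos k_x+t\cos k_y)$, $0<t<1$. At half filling the bare FS consists of the two sheets $k_x=\pm X(k_y)$, where $X=\pi/2+\arcsin(t\cos k_y)$. Let $\rho$ be its density of states per spin, and let $Q=(\pi,\pi)$, with zero frequency.

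We write $P=(k,\omega)$ and $p=(q,\nu)$ for fermionic and bosonic Matsubara variables, with $|p|=\max(|q|,|\nu|)$. Further, $\langle\cdot\rangle=N^{-1}\sum_k$ and $\int=T\sum_\omega\langle\cdot\rangle$. Convolutions and the $L^2$ norm $\|\cdot\|$ refer to $\int$. With the Hartree term absorbed in $\mu$, the FLEX equations used in Refs. [11,13] are

$$
\begin{gathered}
G^{-1}=i\omega+\mu-\varepsilon_k-V*G,\qquad \chi(p)=-\int G(P)G(P+p),\\
V=Uf(U\chi),\qquad f(u)=\frac u2\Big(\frac3{1-u}+\frac1{1+u}-2\Big).
\end{gathered}\tag{1}
$$

We approach the Fermi level along the imaginary axis and define

$$
G^{-1}(k,\pi T)=-e_k+i\Gamma_k,\qquad n_{\rm Lutt}=2\langle\Theta(-e_k)\rangle,\qquad n=1+2\int{\rm Re}\,G. \tag{2}
$$

A quantity $o_T(1)$ vanishes for $T\to0$ at fixed $U$. A quantity $o(1)$ vanishes if first $T\to0$ and then $U\to0$, and $\simeq$ means equality up to a factor $1+o(1)$.

**Theorem.** *Fix $0<t<1$, $\kappa>1$ and $K>2$, and let $x=e^{-\kappa/\rho U}$. For all sufficiently small $U>0$, all $T<T_0(U)$ and all even $L$ with $T^{-2}\le L\le T^{-K}$, Eq. (1) has a solution with $n=1-x$, $|U\chi|<1$ and ${\rm Im}\,G<0$ for $\omega>0$. With $\Delta^2=(T/N)V(Q)$, it obeys*

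$$
\rho U\ln(1/\Delta)\simeq1,\qquad 1-n_{\rm Lutt}\simeq2\sqrt{\rho\Delta x}. \tag{3}
$$

*Its Fermi sea is $\xi_k<0$ for a real dispersion $\xi_k$. Let $S$ be the strip $\xi_k>0$, $\xi_{k+Q}>0$ between the FS and its shadow. Then*

$$
\Gamma_k=\Big(\Delta^2\frac{\xi_k}{\xi_{k+Q}}-\frac{\xi_k^2}4\Big)^{1/2}\ \text{in }S,\qquad \Gamma_k=0\ \text{outside }S. \tag{4}
$$

*These two statements hold up to $o_T(1)$, outside a set of momenta of measure $o_T(1)$. Moreover,*

$$
n=n_{\rm Lutt}+\frac2\pi\Big\langle\arctan\frac{\Gamma_k}{e_k}\Big\rangle+I+o_T(1),\qquad
I=-\frac2\pi\Big\langle\frac{e_k\Gamma_k}{e_k^2+\Gamma_k^2}\Big\rangle\simeq-\frac x2. \tag{5}
$$

The LT would require $(1-n_{\rm Lutt})/x=1$. By Eq. (3) this ratio is $\exp[(\kappa-1+o(1))/2\rho U]$. Thus the FS shrinks, and by Eq. (4) the scattering is strongest on the shadow. Both features were seen numerically in Ref. [11].

Eq. (8) of that paper is Eq. (5) without the Luttinger–Ward integral $I$, and so it is not exact at $T=0$. The combination of terms in Eq. (5) is known from the thermodynamics of two-loop conserving theories at finite temperature [14]. What is new here is a self consistent state in which these terms survive at $T=0$.

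The proof has five steps: (i) we separate the mode $Q$, as for the condensate of the spherical model [15]; (ii) we count the particles; (iii) we bound the bubble $\chi$; (iv) we bound the remaining self energy; (v) we close the self consistency. The main difficulty lies in (iii), where $\chi$ must be shown to have a nondegenerate maximum on arbitrarily small momentum scales.

Constants in $c$, $C$, $O$, $\lesssim$ and $\asymp$ depend only on $t,\kappa,K$. Those in $\lesssim_U$ may also depend on $U$. We fix a small $\eta>0$, then take $U$ small, and then $T$ small.

**(i)** Choose $0<\theta<1/10$ with $(1+\theta)(1+6\theta)<\kappa$. We regard $\Delta=e^{-\ell}$ and $\mu=-h$ as unknowns in the ranges

$$
|\rho U\ell-1|\le\theta,\qquad h=y\sqrt{x\Delta/\rho},\qquad \tfrac12\le y\le2. \tag{6}
$$

Then $\Delta^C\le h\le\Delta^{1+3\theta}$. Put $\Delta_1=\Delta^{1-\theta}$, and fix $0<\alpha<1/4K$ so small that $(\Delta_1/h)^{4\alpha}\le\Delta^{-1/2}$.

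Write the self energy as $\sigma(P)+\Delta^2G(P+Q)$, with $\sigma(k,\omega)=\sigma(-k,\omega)=\bar\sigma(k,-\omega)$. Define

$$
a=i\omega-h-\varepsilon_k-\sigma,\qquad b(P)=-a(P+Q),\qquad H(P)=-G(P+Q). \tag{7}
$$

The Dyson equation becomes $G^{-1}=a+\Delta^2H$. Equations of this type are familiar from the static limit of self consistent theories [9,16]. With principal square roots, it is solved by

$$
G=\frac{gE}a,\qquad H=\frac{gE}b,\qquad E=\sqrt a\sqrt b,\qquad g=\frac2{E+\sqrt{E^2+4\Delta^2}}, \tag{8}
$$

because $gE+\Delta^2g^2=1$.

Let $\nabla$ be the nearest neighbor difference quotient in $k$, and $\partial_\omega$ the forward quotient with step $\tau=2\pi T$. We write $\partial$ for either. In bounds on such a quotient, $|a|$ and $|b|$ denote the smaller of their values at the two ends of the step. Put $w=1+(h/|\omega|)^{1/4}$ and $F=\{P:|a|\le h\}$. We admit self energies which satisfy

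$$
|\sigma|\le\sqrt U,\qquad |\sigma(P+Q)+\bar\sigma(P)|\le\eta h,\qquad {\rm Im}\,\sigma\le\eta\omega\ \ (\omega>0), \tag{9a}
$$

$$
|\sigma(P)-\sigma(P')|\le\eta(|P-P'|+h), \tag{9b}
$$

$$
|\partial\sigma|\le\eta w+T^{1/8}/|b|, \tag{9c}
$$

$$
|\nabla\sigma|\le\eta,\qquad |\nabla\sigma(k,\omega)-\nabla\sigma(k',\omega)|\le(|k-k'|/h)^\alpha\quad\text{on }F. \tag{9d}
$$

As a hypothesis, Eq. (9d) will be used only where $|a|<h$.

For $\omega>0$ we have ${\rm Im}\,a>0>{\rm Im}\,b$, hence ${\rm Re}\,E>0$. The argument of $1/g$ lies between $0$ and $\arg E$. Therefore $-\arg G$ lies between $\arg a$ and $(\arg a-\arg b)/2$, so that ${\rm Im}\,G<0$.

On each line of fixed $\omega$ and $k_y$,

$$
|a|\gtrsim|\omega|+d, \tag{10}
$$

where $d$ is the distance of $k_x$ from the nearer of two points which depend on the line. Indeed, $|a|\gtrsim|\omega|$ by Eq. (9a), and $|a|\gtrsim1$ outside small windows around $\pm X$. If $k_0$ minimizes $|a|$ in a window, Eq. (9b) gives $2|a|\ge c|k_x-k_0|-\eta h$. This suffices for $|a|\ge h/2$. For $|a|<h/2$, Eq. (9b) shows that the segment from $k_0$ to $k_x$ lies in $|a|<h$, and Eq. (9d) removes the term $\eta h$.

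The same bound holds for $b$. Since $1/L\ll T$, sums of decreasing functions of $|a|$ or $|b|$ are bounded by the corresponding integrals over $\omega$ and $d$. We use this throughout.

Define $\xi_k=-{\rm Re}\,a(k,\pi T)$. Eqs. (9a,b) give

$$
\begin{gathered}
a=i\omega-\xi_k+O\big(\eta(|\omega|+h)\big),\qquad \xi_k+\xi_{k+Q}=2h+O(\eta h),\\
\xi_k=v_x(k_x-k_0)+O\big(\eta(|k_x-k_0|+h)\big)\quad\text{for }|k_x-k_0|\le\eta .
\end{gathered}\tag{11}
$$

Here $k_0$ lies within $O(\sqrt U)$ of a bare sheet, and $v_x$ is the bare velocity on that sheet.

Let $s=|a|+|b|$. Since $|b-\bar a-2h|\le\eta h$, we have $s\asymp|a|+h\asymp|b|+h$ and $E^2=|a|^2+O(h|a|)$. Hence $|g|\asymp1/(s+\Delta)$ and $|Eg'/g|\lesssim1$. With $R=\bar H-G$ it follows that

$$
|G|\lesssim\frac{(s/|a|)^{1/2}}{s+\Delta},\qquad |R|\lesssim\frac hs(|G|+|H|)\lesssim hM,\qquad |\partial G|\lesssim wM, \tag{12}
$$

where

$$
M=M_1(|a|)+M_2(|b|),\qquad M_1(r)=\frac{(r+h)^{1/2}}{r^{3/2}(r+\Delta)},\qquad M_2(r)=\frac{rM_1(r)}{r+h}. \tag{13}
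$$

The bound on $R$ uses that $R=0$ for $b=\bar a$. The bound on $\partial G$ follows from Eq. (9c) and $|d\ln G|\lesssim|da/a|+|db/b|$. If the smaller of $a,b$ changes by a large factor in one step, join its two values by an arc and a radial segment in its half plane. Vary the other variable at the end where the first has smaller modulus. The term $T^{1/8}$ is absorbed because $1/|ab|\lesssim h^{-1}(1/|a|+1/|b|)$.

The only exception is the step from $-\pi T$ to $\pi T$. All steps, including this one, obey $|\partial G|\lesssim M^+$, where $M^+=wM+T^{-1}|G|\,\delta_{\omega,-\pi T}$.

**(ii)** Next we count the particles. Let $\sigma$ be admissible and of the form $W*G$, with $W$ even and $\int|W|^{3/2}<\infty$. Exchanging the two variables in an absolutely convergent double sum gives

$$
\int G(k,\omega)\,[\sigma(k,\omega+\tau)-\sigma(k,\omega-\tau)]=0 .
$$

Insert Eq. (7), sum by parts with a symmetric frequency cutoff, and average over $k$ and $k+Q$. This yields

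$$
-i\pi(1-n)=\frac12\Big\langle\sum_{\rm steps}(G_{\rm av}\,\delta a+H_{\rm av}\,\delta b)\Big\rangle. \tag{14}
$$

Here "av" is the mean of the values at the two ends of a frequency step, and $\delta$ is their difference. The right side is the trapezoidal rule for an exact differential:

$$
\tfrac12(G\,da+H\,db)=d\Psi(E),\qquad \Psi(E)=\int_0^Eg(E')\,dE' .
$$

For $|\omega|\ge\sqrt T$, the relative changes of $a$ and $b$ in one step are $O(\tau w(1/|a|+1/|b|))$, which is small. The error per step is bounded by the square of this quantity. The errors sum to $\lesssim_U T^{3/4}$.

For $|\omega|<\sqrt T$, Eq. (9c) gives $\sum_{\rm steps}\max_k|\delta a|\lesssim_U T^{1/8}\ln(1/T)$. Since $\langle|G|\rangle\lesssim\ell$, these steps contribute $o_T(1)$. In this range also $a=-\xi_k+o_T(1)$ and $b=\xi_{k+Q}+o_T(1)$, uniformly in $k$.

At infinite frequency ${\rm Im}\,\Psi$ vanishes. Thus only the jump of $\Psi$ at the Fermi level remains, and $1-n=(2/\pi)\langle{\rm Im}\,\Psi\rangle+o_T(1)$, with $\Psi$ evaluated just above that level. Outside $S$, $E$ is real. Inside $S$,

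$$
E=i\sqrt{\xi_k\xi_{k+Q}}=2i\Delta\sin\phi_k,\qquad g=e^{-i\phi_k}/\Delta ,
$$

which defines $\phi_k$. Setting $\phi_k=0$ outside $S$, we find

$$
1-n=\frac2\pi\langle\phi_k+\sin\phi_k\cos\phi_k\rangle+o_T(1). \tag{15}
$$

By Eq. (10), the momenta with $|\xi_k|<\delta$ or $|\xi_{k+Q}|<\delta$ have measure $O(\delta)+o_T(1)$. For all others we may take the limit in $G^{-1}=a/gE$. Outside $S$ this gives $\Gamma_k=0$ and ${\rm sgn}\,e_k={\rm sgn}\,\xi_k$. Inside $S$ it gives $e_k=\xi_k/2$ and $\Gamma_k=e_k\cot\phi_k$. This is Eq. (4).

The sets $\xi_k<0$ and $\xi_{k+Q}<0$ are disjoint translates of each other. Hence $1-n_{\rm Lutt}=|S|+o_T(1)$, where $|S|$ is the fraction of the zone covered by $S$. Together with Eq. (15), this proves the identity in Eq. (5).

By Eq. (11), $S$ is essentially the range $0<\xi<2h$, and there $\phi\approx\sqrt{\xi(2h-\xi)}/2\Delta\ll1$. The two terms of Eq. (15) are therefore asymptotically equal, so that $I\simeq-(1-n)/2$. Integration gives

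$$
1-n_{\rm Lutt}=2\rho h\,[1+O(\eta)],\qquad 1-n=\frac{\rho h^2}\Delta\,[1+O(\sqrt\eta)]. \tag{16}
$$

**(iii)** We turn to the bubble. It is real, and even in $q$ and in $\nu$. For $|\nu|\ge1$, Eq. (12) gives $|\chi|\lesssim\ln(2+|\nu|)/|\nu|$. Put $D(p)=\chi(Q)-\chi(Q+p)$. For every admissible $\sigma$ we shall show

$$
\chi(Q)=\rho\ell\,[1+O(\eta)],\qquad \chi\ge-C\eta\ell, \tag{17}
$$

$$
\chi(p)=o(\ell)\quad\text{uniformly for }{\rm dist}(q_y,\pi\mathbb Z)\ge\delta,\ \text{for each fixed }\delta>0, \tag{18}
$$

$$
D(p)\gtrsim\ell\quad(|p|\ge\Delta_1),\qquad D(p)\gtrsim\frac{|p|^2+h|\nu|}{\Delta_1^2}\quad(|p|\le\Delta_1). \tag{19}
$$

We shall also show that $D$ increases with $|\nu|$ in the box $|p|\le c_1h$, where $c_1$ is a small constant.

Let $G_0=\Theta(|\xi_k|-\Delta)/(i\omega-\xi_k)$. Eqs. (11), (12) and $G-1/a=-\Delta^2g^2/a$ give

$$
\|G-G_0\|^2\lesssim\eta^2\ell,\qquad \|G_0\|^2=\rho\ell\,[1+O(\eta)],\qquad \|R\|^2\lesssim\ell h^2/\Delta^2 .
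$$

Now $\chi(Q)=\int GH$, and the Lindhard function built from $G_0$ is nonnegative. This proves Eq. (17).

For $q_y\notin\pi\mathbb Z$, the analytic functions $X(k_y)\pm X(k_y+q_y)$ are not constant, because $X$ has a nonzero first harmonic. By compactness, the fraction of $k_y$ for which the bare sheets come within $\delta'$ of their translates by $q$ tends to zero with $\delta'$, uniformly in the range of Eq. (18). Each such $k_y$ contributes $O(\ell)$ to $\chi$. Every other $k_y$ contributes $O(1/\delta')$, since one of the two propagators is then bounded. This proves Eq. (18).

For Eq. (19), write $\delta_pG=G(P+p)-G(P)$. Then

$$
D(p)=\frac12\int\delta_pG\,\delta_pH\ \ge\ \frac14\|\delta_pG\|^2-\|R\|^2 . \tag{20}
$$

First let $|p|\ge\Delta_1$. The points with $\Delta<|\xi_k|$ and $|i\omega-\xi_k|<c\Delta_1$ carry a part $\gtrsim\ell$ of $\|G_0\|^2$ for every $k_y$. Unless $q$ is close to $Q$, we have $|\nu|+|\varepsilon_{k+q}-\varepsilon_k|\gtrsim|p|$ on a fixed fraction of the FS. For small $q$ this holds because the sheets are curved. Otherwise it follows by compactness, since only $q=0$ and $q=Q$ map the bare FS onto itself. On this fraction, Eq. (9b) gives $|G_0(P+p)|\le|G_0(P)|/2$.

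If $q$ is close to $Q$, then $\xi_k$ and $\xi_{k+q}$ have opposite slopes in $k_x$. They therefore have opposite signs on one side of the FS, and there $|\delta_pG_0|\ge|{\rm Re}\,G_0|$. In both cases $\|\delta_pG\|^2\gtrsim\ell$.

The inequality $\|\delta_{mp}G\|\le m\|\delta_pG\|$ now gives $\|\delta_pG\|^2\gtrsim\ell|p|^2/\Delta_1^2$ for $|p|\le\Delta_1$. For $|p|\ge\sqrt{h\Delta}$ this dominates $\|R\|^2$, which proves Eq. (19) in that range.

Now let $|p|\le\sqrt{h\Delta}$. Call $s\ge A(h+|p|)$ the outer region, with a large constant $A$. There Eq. (8) is analytic in $(a,b)$ near $b=\bar a$, also across $\omega=0$. Its $j$-th derivatives are $O(s^{-j}/(s+\Delta))$.

Let $\lambda_p$ be the derivative of $g(|a|)|a|/a$ with respect to $a$ in the direction $\zeta=i\nu-q\cdot\nabla\varepsilon_k$. The mean of $w$ over any interval containing $\omega$ is $O(w(\omega))$, so Eq. (9c) gives $|\delta_p\sigma|\lesssim\eta w|p|$. Hence

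$$
|\delta_pG-\lambda_p|+|\delta_pH-\bar\lambda_p|\lesssim\frac{|p|}{s(s+\Delta)}\Big(\eta w+\frac{h+|p|}s\Big). \tag{21}
$$

We have $g(|a|)\,|{\rm Im}(\zeta/a)|\le|\lambda_p|\lesssim|p|/s(s+\Delta)$. Each dyadic shell in $s$ below $\Delta$ thus contributes $\gtrsim|p|^2/\Delta^2$ to $\int|\lambda_p|^2$, and there are $\gtrsim\ell$ such shells. The errors in Eq. (21) contribute $O(\eta\ell+1)|p|^2/\Delta^2$. Hence the outer region contributes $\gtrsim\ell|p|^2/\Delta^2$ to $D$.

By Eq. (12), the remaining inner region contributes $O((h+|p|)^2/\Delta^2)$. This proves Eq. (19) for $|p|\ge c_1h$.

Inside the box we first take $\nu=0$ and show that the inner region contributes only $O(q^2/\Delta^2)$. Where $|a|,|b|\ge h/2$, this follows from Eq. (12). The zones $|a|<h/2$ and $|b|<h/2$ are exchanged by $k\to k+Q$, so it suffices to treat the first. For $|a|\le A|q|$ the claim follows from $|G|\lesssim(h/|a|)^{1/2}/\Delta$ and $|H|\lesssim(|a|/h)^{1/2}/\Delta$.

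For $A|q|<|a|<h/2$, Eqs. (8) and (9c,d) give $\delta_qG/G=-\delta_qa/2a+O(|q|\beta)$ and $\delta_qH/H=\delta_qa/2a+O(|q|\beta)$, where

$$
\beta=\frac wh+\frac1{\sqrt{h|a|}}+\frac{T^{1/8}}{h|a|}+\frac{|q|}{|a|^2}.
$$

Since $\Delta^2GH=1-gE$, it follows that

$$
\Delta^2\,\delta_qG\,\delta_qH=-(\delta_qa/2a)^2+O\big(q^2(\beta/|a|+\beta^2)\big).
$$

By Eq. (10) the error integrates to $O(q^2)$. The absolute value of the first term would give $q^2\ln(h/|q|)$, so a cancellation is needed.

Fix $\omega$, $k_y$ and a sheet. Let $k_0$ be the lattice point nearest to the zero of ${\rm Re}\,a$, and put $a_0=a(k_0)$, $a_1=\nabla_xa(k_0)$ and $r=k_x-k_0$. By Eq. (9d), $|a|\asymp|a_0+a_1r|\asymp|a_0|+|r|$, and

$$
\Big(\frac{\delta_qa}a\Big)^2=\frac{(q\cdot\nabla a(k_0))^2}{(a_0+a_1r)^2}+O\Big(\frac{q^2}{|a|^2}\Big(\frac{|a|}h\Big)^\alpha\Big).
$$

The last term integrates to $O(q^2)$. We may change the domain to $A|q|\le|a_0|+|r|\le h$ at the same cost, since this affects a bounded number of dyadic shells. Replacing the sum over $r$ by an integral costs $O(q^2/LT)$.

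The integral of $(a_0+a_1r)^{-2}$ consists of boundary terms. These are $O(1/h)$ for $|\omega|\lesssim h$, and in addition $O(1/|q|)$ for $|\omega|\lesssim|q|$. Their frequency sum is $O(1)$. We conclude that $D(q,0)\gtrsim\ell q^2/\Delta^2$.

It remains to establish Landau damping in the box. Since $\chi$ is even in $\nu$, we have for $\nu\ge0$

$$
2\,\frac{D(q,\nu+\tau)-D(q,\nu)}\tau=\int\partial_\omega G(k,\omega)\,\big[H(k+q,\omega+\nu+\tau)-H(k+q,\omega-\nu)\big]. \tag{22}
$$

The term $\omega=-\pi T$ equals

$$
\frac2\pi\big\langle|{\rm Im}\,G(k,\pi T)|\ |{\rm Im}\,H(k+q,\nu+\pi T)|\big\rangle .
$$

In the middle of $S$ we have $a\approx-h$ and $b\approx h$, so both factors are $\asymp1/\Delta$. This term is therefore $\gtrsim h/\Delta^2$, with a constant independent of $c_1$.

For the other frequencies, the expansion (21) applies to both factors in the outer region $s\ge2Ah$. That region contributes at least $(2\nu+\tau)(c\ell-C\eta\ell-C)/\Delta^2\ge0$.

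In the inner region, measure energies in units of $h$ and propagators in units of $1/\Delta$. Then $|\partial_\omega G|\lesssim w(|a|^{-3/2}+|b|^{-1/2})$ and $|H|\lesssim|b|^{-1/2}$. The shifted $H$ is bounded where $|a|<1/2$.

For $|\omega|\le c_1^{1/4}$, the momentum sum is thus $\lesssim w(|\omega|^{-1/2}+\ln(2/|\omega'|))$, where $\omega'$ is the frequency of $H$. This sums to $O(c_1^{1/16})$. For $|\omega|>c_1^{1/4}$, the bracket in Eq. (22) is $O(c_1|\omega|^{-7/4})=O(c_1^{9/16})$, and $|\partial_\omega G|$ is integrable.

The inner region therefore contributes $O(c_1^{1/16}h/\Delta^2)$. We fix $c_1$ so small that Eq. (22) is $\gtrsim h/\Delta^2$. This proves the monotonicity and completes Eq. (19).

**(iv)** We can now estimate the self energy. Let $u_*\in(0,1)$ solve $(T/N)Uf(u_*)=\Delta^2$, so that $u_*=1-o_T(1)$. Define

$$
u=u_*\chi/\chi(Q),\qquad W=Uf(u)\ \text{ except that }W(Q)=0,\qquad \Phi=W*G. \tag{23}
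$$

By Eqs. (17) and (19), $-1/2\le u\le u_*$. With $\tilde W=U/(1-u)$,

$$
|W|\lesssim|u|\tilde W,\qquad \tilde W(Q+p)\lesssim1/D(p). \tag{24}
$$

We claim that $|\Phi|\lesssim U$, and that $\Phi$ obeys all other bounds in Eq. (9) with the right sides multiplied by $o(1)$. Here $b$ and $F$ are those of $\sigma$.

We split $W(Q+p)$ into four parts. The part with $q=0$ and $|p|<\Delta_1$ has total weight $\lesssim_U T^4\ln(1/T)$. It is negligible, since $M^+\lesssim_U T^{-2}$. Let $W_r$ be the part with $|p|\ge\Delta_1$.

For $q\ne0$ in the box, let $W_m=W(Q+q,\nu)-W(Q+q,\nu_1)$, where $\nu_1$ is the largest frequency in the box, and let $W_m=0$ elsewhere. Since $f$ is increasing, $W_m$ is nonnegative and decreases with $|\nu|$. The rest, $W_c$, is supported in $|p|<\Delta_1$ and is $O(\Delta_1^2/(|p|^2+h^2))$. We show that

$$
\begin{gathered}
(|W_r|+|W_c|)*M^+=o(1),\qquad W_m*|G|=o(h),\\
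W_m*M^+=o(w+T^{1/8}/|b|),\qquad W_m*(wM)=o(1)\ \text{ on }F .
\end{gathered}\tag{25}
$$

For fixed $k_y$, the sum of $M^+$ over $k_x$ and $\omega$ is $O(\ell)$. Moreover $W_r=O(U)$, and $W_r=o(U)$ in the range of Eq. (18). Since $U\ell=O(1)$, we get $|W_r|*M^+\lesssim\delta+o(1)$ for every $\delta>0$.

For $W_m$ and $\nu\ne0$, summing the bound (24) over $q_y$ gives $\Delta_1^2/(|q_x|+\gamma)$, with $\gamma^2=\nu^2+h|\nu|$. We use units $h=1$ and extract the small factor $\Delta_1^2/\Delta=\Delta^{1-2\theta}$. By Eq. (10) and rearrangement, the $q_x$ sums are bounded by

$$
\begin{aligned}
\int_0^\infty\frac{(r+|\omega'|)^{-3/2}+(r+|\omega'|)^{-1}}{r+\gamma}\,dr&\lesssim|\omega'\nu|^{-1/2},\\
\int_0^{r_0}\frac{1+r^{-1/2}}{r+\gamma}\,dr&\lesssim\ln(2+r_0)+|\nu|^{-1/4},
\end{aligned}\tag{26}
$$

with $\omega'=\omega-\nu$ and $r_0=1$. The first line applies to $M$, and the second to $|G|$ and to $M_2$.

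Over $|\nu|\le1$, the sum of $w(\omega')|\omega'\nu|^{-1/2}$ is $O(w(\omega))$, and that of $w(\omega')|\nu|^{-1/4}$ is $O(1)$. The extra term of $M^+$ gives $O(w(\omega))$ by the second line. If $P\in F$, then $|a(P-Q-p)|=|b(P-p)|\ge h/2$ throughout the box, so that $M\lesssim M_2$ there. This proves the three statements on $W_m$, apart from the terms with $\nu=0$.

For $W_c$ the same bounds hold for all $\nu$, with $|\nu|$ replaced by $1+|\nu|$ and with $r_0=\Delta_1/h$. The result is $O(\ell\Delta^{1-2\theta})=o(1)$.

The terms of $W_m$ with $\nu=0$ have total weight $\lesssim T\ln L$. They add $\lesssim_U T^{1/2}\ln L$ to $W_m*|G|$, and $\lesssim_U T^{1/4}\ln L$ to $W_m*(wM)$ on $F$. For general $P$ we use

$$
\frac1N\sum_q\frac{W_m(Q+q,0)}{|b(k-q,\omega)|}\lesssim\frac{\ln L}{|b(P)|}.
$$

For $|q|\le c|b(P)|$ this holds because $|b|$ changes by at most a factor 2, by Eqs. (9b,d). For larger $q$ it follows from $W_m\lesssim1/(q^2+|b(P)|^2)$ and Eq. (10).

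Now $wM\lesssim_U T^{-3/4}(1+1/|a|)$, which contributes $\lesssim_U T^{1/4}(1+1/|b|)\ln L$. Likewise $|G|\lesssim_U T^{-3/16}+T^{3/16}/|a|$, so the extra term of $M^+$ contributes $\lesssim_U(T^{-3/16}+T^{3/16}/|b|)\ln L$. It occurs only at $\omega=-\pi T$, where $w\asymp(h/T)^{1/4}$. Both contributions are $o(w+T^{1/8}/|b|)$, and Eq. (25) is proved.

Eq. (25) gives Eq. (9b), Eq. (9c) and the first part of Eq. (9d) for $\Phi$. It also gives the second part of Eq. (9a), since $\Phi(P+Q)+\bar\Phi(P)=-W*\bar R$. The bound $|\Phi|\lesssim U$ follows from Eq. (26) and from $\sup|W_r|+\|W_r\|\lesssim U$. Here we use that $G$ has bounded $L^1$ norm on $|\omega|\le1$ and bounded $L^2$ norm on $|\omega|>1$.

For $\omega>0$, the monotonicity of $W_m$ gives

$$
{\rm Im}\,(W_m*G)=\frac TN\sum_{k',\,\omega'>0}\big[W_m(k-k',\omega-\omega')-W_m(k-k',\omega+\omega')\big]\,{\rm Im}\,G(k',\omega')\le0 .
$$

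The other parts of ${\rm Im}\,\Phi$ are odd in $\omega$ and have slope $o(1)$. This is the last part of Eq. (9a).

Only the Hölder bound in Eq. (9d) is left. On $F$, all terms with $\nu=0$ together contribute $\lesssim_U T^{1/4}\ln L=o(L^{-\alpha})$ to $\nabla\Phi$. This is enough, since $|k-k'|\ge1/L$.

For $\nu\ne0$ we write $\delta_q\nabla\Phi=(\delta_qW)*\nabla G$. From $\|G\|_3^3\lesssim1/\Delta$ and $\|\delta_qG\|_1\lesssim\ell|q|$, Hölder's inequality gives $|\delta_q\chi|\lesssim(\ell|q|/\Delta)^{1/2}\le(|q|/h)^{1/2}$. Let $\tilde W'$ be the shifted $\tilde W$. Then $|\delta_qW|$ is bounded both by $C|\delta_q\chi|\tilde W\tilde W'$ and by $C(\tilde W+\tilde W')$. Hence

$$
|\delta_qW|\lesssim(|q|/h)^\alpha\big(\tilde W^{1+2\alpha}+\tilde W'^{\,1+2\alpha}\big).
$$

It suffices to bound $\tilde W^{1+2\alpha}*(wM)$ on $F$. The region $|p|\ge\Delta_1$ gives $O(U^{1+2\alpha}\ell)=o(1)$. For $|p|<\Delta_1$, the extra power inserts a factor $\Delta^{-1/2}(1+|h/\nu|^{2\alpha})$ in the estimates above. The frequency sums still converge, and the result is $O(\ell\Delta^{1/2-2\theta})=o(1)$. This proves the claim.

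**(v)** To close the self consistency we use the Leray–Schauder principle [17]. Consider maps ${\rm Id}-\mathcal K_z$, $0\le z\le1$, on the closure of a bounded open set in a Banach space, with $\mathcal K$ jointly continuous and compact. If none of them vanishes on the boundary, and the degree at $z=0$ is nonzero, then the map at $z=1$ has a zero.

We take the supremum norm for $\sigma$. Let $\Omega$ be the set of $(\sigma,\ell,y)$ for which the inequalities (6) are strict and Eq. (9) holds with the right sides multiplied by some factor smaller than one. At fixed $T$ and $L$ this set is bounded and open. On its closure Eqs. (9a–c) hold, and Eq. (9d) holds where $|a|<h$, so all previous steps apply. Consider the maps

$$
(\sigma,\ell,y)\mapsto\big(\sigma-z\Phi,\ \ U\chi(Q)-u_*,\ \ 1-n-x\big). \tag{27}
$$

They are continuous. Moreover $\Phi$ is compact, because it tends to zero uniformly for $|\omega|\to\infty$.

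At a zero of Eq. (27), step (iv) shows that Eq. (9) holds with a factor smaller than one. By Eq. (17), the second component has the sign $\pm$ at $\rho U\ell=1\pm\theta$. Whenever $\sigma=z\Phi$, Eq. (16) gives $1-n=y^2x[1+O(\sqrt\eta)]$. The third component is then negative at $y=1/2$ and positive at $y=2$. Hence there is no zero on the boundary.

At $z=0$ the problem reduces to the rectangle (6) with $\sigma=0$, and the same signs show that the degree is one. Thus there is a zero at $z=1$. There $u=U\chi$ and $V*G=\sigma+\Delta^2G(P+Q)$, so $G$ solves Eq. (1) with $n=1-x$.

Eqs. (16) and (17) give Eq. (3) with relative error $O(\sqrt\eta)$, and step (ii) gives Eqs. (4) and (5). Since $\eta$ was arbitrary, we may let it tend to zero slowly with $U$. This completes the proof. ∎

It is instructive to compare this state with the hole pockets of an antiferromagnet. Our $G$ has the full translation and spin symmetry. However, the single mode $Q$ carries the finite weight $\Delta^2$ as $N\to\infty$. The solution therefore has a magnetic Bragg peak, and the violation is not due to short range order alone, as was proposed in Ref. [11].

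Folding the zone does not restore the count. In a spin density wave state the pockets cover the fraction $x$ of the full zone [2]. Here the region in which both $k$ and $k+Q$ lie outside the Fermi sea covers the fraction $2\sqrt{\rho\Delta x}$. Self consistency has replaced the pole of the self energy by a branch cut. According to Eq. (15), a momentum in $S$ then counts as almost half filled in $n$, while it counts as empty in $n_{\rm Lutt}$.

In conclusion, a conserving approximation for a clean Hubbard model can violate the LT at $T=0$, and at arbitrarily weak coupling. The residual scattering rate assumed in Ref. [11] occurs in the solutions constructed here. The deficit of the FS volume varies as the square root of the doping, and the Luttinger–Ward integral is asymptotically $-x/2$.

These results concern FLEX and make no claim about the exact Hubbard ground state. The limits $N\to\infty$ and $T\to0$ are taken together, and we do not assert uniqueness or stability against pairing. The anisotropy may be arbitrarily small, but it is needed to keep the van Hove points off the FS. The isotropic lattice and the intermediate coupling of Ref. [11] remain open.

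---

[1] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960); J. M. Luttinger, Phys. Rev. **119**, 1153 (1960).

[2] B. L. Altshuler, A. V. Chubukov, A. Dashevskii, A. M. Finkel'stein, and D. K. Morr, Europhys. Lett. **41**, 401 (1998).

[3] A. Rosch, Eur. Phys. J. B **59**, 495 (2007); K. B. Dave, P. W. Phillips, and C. L. Kane, Phys. Rev. Lett. **110**, 090403 (2013).

[4] A. Georges, O. Parcollet, and S. Sachdev, Phys. Rev. B **63**, 134406 (2001).

[5] I. Osborne, T. Paiva, and N. Trivedi, arXiv:2001.07197.

[6] A. Abanov and A. Chubukov, arXiv:2610.04663.

[7] N. Africani, H. Eßl, A. Toschi, and M. Fabrizio, arXiv:2611.07933.

[8] G. Baym, Phys. Rev. **127**, 1391 (1962).

[9] Y. M. Vilk and A.-M. S. Tremblay, J. Phys. I (France) **7**, 1309 (1997).

[10] J. Ortloff, M. Balzer, and M. Potthoff, arXiv:0704.0249; P. Pieri and G. C. Strinati, arXiv:1704.06172.

[11] J. Schmalian, M. Langer, S. Grabowski, and K. H. Bennemann, arXiv:cond-mat/9604093.

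[12] N. E. Bickers and D. J. Scalapino, Ann. Phys. (N.Y.) **193**, 206 (1989).

[13] M. Langer, J. Schmalian, S. Grabowski, and K. H. Bennemann, arXiv:cond-mat/9509138. As in that work, the particle-particle ladder is omitted.

[14] B. Vanderheyden and G. Baym, J. Stat. Phys. **93**, 843 (1998); J.-P. Blaizot, E. Iancu, and A. Rebhan, Phys. Rev. D **63**, 065003 (2001).

[15] T. H. Berlin and M. Kac, Phys. Rev. **86**, 821 (1952).

[16] J. J. Deisz, D. W. Hess, and J. W. Serene, Phys. Rev. Lett. **76**, 1312 (1996); E. K. Kokkinis and A. V. Chubukov, arXiv:2505.11727.

[17] J. Leray and J. Schauder, Ann. Sci. Éc. Norm. Supér. **51**, 45 (1934).
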